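\documentclass[a4paper,english,final]{amsart}
\usepackage[a4paper,margin=3.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
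\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}

\title[Quadratic twists with a point of almost minimal height]{A short count of the quadratic twists with a point of almost minimal height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the quadratic twists of a fixed elliptic curve that carry a nontorsion rational point of almost minimal height. Petit gave an asymptotic formula for this number, using Salberger's bound for rational points on surfaces. We give a short argument which involves only plane lattices and plane curves, and which covers a wider range of heights. It also shows that Petit's statement must be corrected: the exponent of the logarithm is larger by one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a nonsquare integer $d\geq2$, let $\epsilon_d$ be the fundamental solution of the Pell equation $x^2-dy^2=1$. It always exceeds $2\sqrt d$, and Hooley \cite[Theorem~1]{Hoo} determined how often it comes close to this bound.

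\begin{theoremA}[Hooley]
For $0<\alpha\leq1/2$, the number of nonsquare $d\leq X$ with $\epsilon_d\leq d^{1/2+\alpha}$ is asymptotic to $4\pi^{-2}\alpha^2X^{1/2}(\log X)^2$ as $X\to\infty$.
\end{theoremA}

The same question can be asked with points on elliptic curves in place of units. Take integers $A$ and $B$ with $\Delta=-(4A^3+27B^2)\neq0$, and put $F(x)=x^3+Ax+B$. To a square-free integer $d\geq1$ we attach the twist
\[
E_d: dy^2=F(x)
\]
of the curve $E=E_1$. Its canonical height is normalized by $\hat h_{E_d}(P)=\frac12\lim_{n\to\infty}4^{-n}h(x(2^nP))$, where $h$ is the logarithmic Weil height. Let $\eta_d(A,B)$ be the least value of $\exp\hat h_{E_d}$ at a nontorsion point of $E_d(\Q)$, or $\infty$ if there is no such point. Then $\eta_d(A,B)\gg d^{1/8}$, and the exponent is optimal \cite[Section~2.2]{LB1}. The counterpart of Hooley's counting function is therefore
\[
\cN_\alpha(A,B;X)=\#\{d\in\cS(X):\eta_d(A,B)\leq d^{1/8+\alpha}\},
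\]
where $\cS(X)$ consists of the square-free integers in $[1,X]$.

Suppose that $F$ has $\lambda_{A,B}$ irreducible factors over $\Q$. The main theorem of Petit \cite[Theorem~1]{Pet} asserts that for $0<\alpha<1/120$ one has
\begin{equation}\label{eq:Petit}
\cN_\alpha(A,B;X)\sim c_{A,B}(\alpha)X^{1/2}(\log X)^{\lambda_{A,B}}
\end{equation}
with a positive constant $c_{A,B}(\alpha)$. A conjecture of Le~Boudec recorded in the same article extends this to all $\alpha>0$. We prove the following.

\begin{theorem}\label{thm:main}
Put $r=\lambda_{A,B}+1$. There is a constant $c_{A,B}>0$ such that for every $\alpha\in(0,1/88)$ we have
\[
\cN_\alpha(A,B;X)\sim c_{A,B}\,\alpha^rX^{1/2}(\log X)^r\qquad(X\to\infty).
\]
\end{theorem}

This covers every curve and every value of $\alpha$ considered by Petit. It follows that \emph{formula \eqref{eq:Petit} is false as printed}, and Theorem~\ref{thm:main} is its corrected form. The leading constant in \cite{Pet} is defined by an integral which diverges logarithmically, as we verify in Section~\ref{sec:log}. The correct exponent $r$ is the number of irreducible factors of the binary quartic form
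\[
G(u,v)=v\tilde F(u,v),\qquad \tilde F(u,v)=u^3+Auv^2+Bv^3,
\]
just as Hooley's exponent is the number of factors of $x^2-1$.

Like Le~Boudec \cite{LB2} and Petit, we first count points of small height, and then show that few twists have two essentially different ones. Both steps are simplified.

For the first, Petit separates the square factors of $v$ from those of $\tilde F(u,v)$ and sums over five variables in turn. We write $G(u,v)=dm^2$ and count lattice points in the plane for each $m$. This leaves one sum over $m$, which we evaluate without distinguishing the possible factorizations of $F$. The use of $G$ goes back to Gouv\^ea and Mazur \cite{GM}, and the lattices are those of Greaves's square-free sieve \cite{Gre}; see also Rubin and Silverberg \cite{RS}.

For the second, Petit applies a theorem of Salberger \cite{Sal} to the quartic surfaces $m_2^2G(u_1,v_1)=m_1^2G(u_2,v_2)$, and lists their lines with the help of \cite{BS}. We need neither ingredient. Instead we observe that fixing $v_1$ confines $(u_2,v_2)$ to a few lattices. Cutting such a lattice into lines parallel to its shortest vector leaves equations $f(u)=g(s)$ with $f$ cubic, for which a square-root bound is enough. We prove that bound in full. Slicing into plane curves is a familiar device in the study of equal values of binary forms \cite{SW,HB}, as is the link between lines and automorphisms of the form \cite{HB,SX}.

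\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains four lemmas. In Section~\ref{sec:points} we count the points of small height, and in Section~\ref{sec:proof} we pass from points to twists.

\section{Preliminaries}\label{sec:prelim}

Implied constants may depend on $A$, $B$, $\alpha$ and a small $\eps>0$, whose value can change from line to line. For $\bu=(u,v)\in\R^2$ we put $|\bu|=\max\{|u|,|v|\}$, so that $|G(\bu)|\leq C_0|\bu|^4$ with $C_0=1+|A|+|B|$. For $H\geq2$ we set
\[
\cU=\{(u,v)\in\Z^2:\gcd(u,v)=1,\ v>0,\ G(u,v)>0\},\qquad
\cU(H)=\{\bu\in\cU:|\bu|\leq H\}.
\]
Note that $v$ and $\tilde F(u,v)$ are coprime when $(u,v)\in\cU$.

We use the Tauberian theorem of Hardy and Littlewood in the following form \cite[Theorem~5.11]{MV}.

\begin{proposition}\label{prop:tauber}
Let $w(m)\geq0$, and let $k\geq1$ be an integer. If $\sum_{m\geq1}w(m)m^{-s}$ converges for real $s>0$ and is asymptotic to $cs^{-k}$ as $s\to0^+$, where $c>0$, then $\sum_{m\leq Y}w(m)\sim c(\log Y)^k/k!$ as $Y\to\infty$.
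\end{proposition}

\subsection{Summing quartic congruences}

Let $\rho(q)$ be the number of zeros of $G$ in $\PP^1(\Z/q\Z)$, and let
\[
\nu(q)=\frac{\rho(q)}{\#\PP^1(\Z/q\Z)}=\frac{\rho(q)}{q}\prod_{p\mid q}\Bigl(1+\frac1p\Bigr)^{-1}
\]
be their proportion. Both functions are multiplicative. The zeros modulo $p^k$ are $(1:0)$ and the points $(x:1)$ with $F(x)\equiv0\bmod p^k$. Hence $\rho(p^k)=\rho(p)\leq4$ for $p\nmid\Delta$ and $k\geq1$, by Hensel's lemma. For $p\mid\Delta$, the number $\rho(p^k)$ is still bounded in terms of $\Delta$ \cite[Corollary~2]{Ste}. In particular, $\rho(q)\ll q^\eps$ and $\nu(q)\ll q^{-1+\eps}$. Define
\[
w(m)=m\sum_{\ell\geq1}\mu(\ell)\nu(\ell^2m^2).
\]

\begin{lemma}\label{lem:w}
The function $w$ is nonnegative, and there is a constant $c_1>0$ such that $\sum_{m\leq Y}w(m)\sim c_1(\log Y)^r$ as $Y\to\infty$.
\end{lemma}

\begin{proof}
For $k\geq0$ put $\delta_{p,k}=\nu(p^{2k})-\nu(p^{2k+2})$. This is the proportion of points of $\PP^1(\Z/p^{2k+2}\Z)$ at which $G$ is divisible by $p^{2k}$ but not by $p^{2k+2}$. Thus $0\leq\delta_{p,k}\ll p^{-2k}$ and $\sum_k\delta_{p,k}=1$. By multiplicativity, $w(m)=m\prod_p\delta_{p,\operatorname{ord}_p(m)}\geq0$, and for $s>0$ we have
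\begin{equation}\label{eq:Euler}
\sum_{m\geq1}\frac{w(m)}{m^s}=\prod_p\sum_{k\geq0}\delta_{p,k}\,p^{k(1-s)}.
\end{equation}
On the half-line $s\geq0$, each factor is positive and continuous, and it equals $1+\rho(p)p^{-1-s}+O(p^{-2})$ uniformly.

Let $K_1,\dots,K_{r-1}$ be the number fields defined by the irreducible factors of $F$. For $p\nmid\Delta$, the $\rho(p)-1$ roots of $F$ modulo $p$ correspond to the prime ideals of norm $p$ in these fields. The Euler factors of
\[
Z(s)=\zeta(1+s)\,\zeta_{K_1}(1+s)\cdots\zeta_{K_{r-1}}(1+s)
\]
therefore have the same properties as those of \eqref{eq:Euler}. So the quotient of \eqref{eq:Euler} by $Z(s)$ is a uniformly convergent product, and it has a positive limit as $s\to0^+$. Since $Z$ has a pole of order $r$ at $0$, Proposition~\ref{prop:tauber} gives the result.
\end{proof}

\subsection{Lemmas concerning lattices}

A zero $(a:b)$ of $G$ modulo $q$ determines the lattice $\{(u,v)\in\Z^2:bu\equiv av\bmod q\}$, which has index $q$. We call these the $\rho(q)$ \emph{lattices of level $q$}. A primitive vector $\bu$ lies in exactly one of them if $q\mid G(\bu)$, and in none otherwise.

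\begin{lemma}\label{lem:lattice}
Let $\cR\subset[-H,H]^2$ be a set on which $v$ and $G$ are positive, defined by $O(1)$ polynomial inequalities of degree $O(1)$. For every $q\geq1$ we have
\[
\#\{\bu\in\cU\cap\cR:q\mid G(\bu)\}=\frac6{\pi^2}\nu(q)\vol(\cR)+O(\rho(q)H\log H).
\]
\end{lemma}

\begin{proof}
By Davenport's lemma \cite{Dav}, a subset of $[-T,T]^2$ defined by such inequalities contains a number of integer points which differs from its area by $O(T+1)$. Let $\Lambda$ be a lattice of level $q$, and let $k\leq H$. The lattice $\Lambda\cap k\Z^2$ has index $k^2q/\gcd(k,q)$. Its nonzero vectors have length at least $k$, so the points of $\cR$ have coordinates $O(H/k)$ in a reduced basis. By M\"obius inversion, the number of primitive vectors in $\Lambda\cap\cR$ is
\[
\sum_{k\leq H}\mu(k)\Bigl(\frac{\gcd(k,q)}{k^2q}\vol(\cR)+O\Bigl(\frac Hk\Bigr)\Bigr)
=\frac{6\vol(\cR)}{\pi^2q}\prod_{p\mid q}\Bigl(1+\frac1p\Bigr)^{-1}+O(H\log H).
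\]
It remains to sum over $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:tail}
There are $O(H^{3/2+\eps})$ vectors $\bu\in\cU(H)$ for which $G(\bu)$ is divisible by a square larger than $H$.
\end{lemma}

\begin{proof}
Write the square as $(yz)^2$ with $y^2\mid\tilde F(\bu)$ and $z^2\mid v$, so that $y\ll H^{3/2}$ and $z\leq H^{1/2}$. Put $k=y$ if $y>H^{1/2}$, and $k=yz$ otherwise. In both cases $k^2\mid G(\bu)$ and $H^{1/2}<k\ll H^{3/2}$.

A lattice of index $q$ contains at most $4H^2/q+1$ elements of $\cU(H)$. Indeed, these elements have distinct arguments, and consecutive ones form with the origin nonoverlapping triangles of area at least $q/2$ inside $[-H,H]\times[0,H]$. The number we seek is thus
\[
\ll\sum_{H^{1/2}<k\ll H^{3/2}}\rho(k^2)\Bigl(\frac{H^2}{k^2}+1\Bigr)\ll H^{3/2+\eps}.\qedhere
\]
\end{proof}

\subsection{Integer points on a plane curve}

The next lemma is a special case of known bounds in the tradition of Bombieri and Pila \cite{BP}; see \cite[Theorem~15]{HB} and \cite{Wal}. The proof is Heath-Brown's $p$-adic determinant argument, which is very short in this case.

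\begin{lemma}\label{lem:curve}
Let $H\geq2$ and $S\geq1$. Let $f,g\in\Z[x]$ satisfy $\deg f=3$ and $1\leq\deg g\leq4$, and assume that the coefficients of $f$ are at most $C_0H^5$ in absolute value. Consider the integer solutions of
\[
f(u)=g(s),\qquad|u|\leq H,\quad|s|\leq S.
\]
All but $O(S^{1/2}H^\eps)$ of them lie on lines $u=\kappa s+\beta$, with $\kappa\in\Q^\times$ and $\beta\in\Q$, on which the equation holds identically.
\end{lemma}

\begin{proof}
Fix $n\geq1$ with $1/(2n-1)\leq\eps$, and put $Y=2nS^{1/2}H^{1/(2n-1)}$. At most eight solutions have $f'(u)=0$. For the others $0<|f'(u)|\ll H^7$, so $f'(u)$ has $O(1)$ prime factors exceeding $Y$. By Bertrand's postulate, there are $O(1)$ primes $p$ with $Y<p\ll Y$ such that each of these solutions has $p\nmid f'(u)$ for at least one of them. For a given $p$, the solutions with $p\nmid f'(u)$ fall into at most $3p$ classes modulo $p$. It is therefore enough to show that each class contains $O(1)$ solutions outside the lines in the statement.

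Let $(u_0,s_0)$ be a solution in the class. Hensel's lemma provides $\phi\in\Z_p[[T]]$ with $\phi(0)=u_0$ and $f(\phi(T))=g(s_0+T)$. By uniqueness of the lift, every solution in the class satisfies $u=\phi(s-s_0)$. Take any $2n$ solutions $(u_j,s_j)$ in the class, and let $D\in\Z$ be the determinant of the values at these points of the monomials
\[
1,\ s,\ \dots,\ s^{n-1},\ u,\ us,\ \dots,\ us^{n-1}.
\]
Each monomial is a power series in $s-s_0$ over $\Z_p$. Hence $D$ is a convergent sum of $\Z_p$-multiples of determinants $\det((s_j-s_0)^{k_i})$, and these vanish unless the exponents $k_i$ are distinct. As $p\mid s_j-s_0$, it follows that $D$ is divisible by $p^{0+1+\dots+(2n-1)}=p^{n(2n-1)}$. On the other hand,
\[
|D|\leq(2n)!\,S^{n(n-1)}H^n\leq Y^{n(2n-1)},
\]
so $D=0$. Consequently there are $a,b\in\Q[x]$ of degree less than $n$, not both zero, such that $a(s)u=b(s)$ for all solutions in the class.

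If $a=0$, then $s$ is a root of $b$. If $a\neq0$, then $s$ is a root of the polynomial $a^3(f(b/a)-g)$. Each $s$ gives at most three values of $u$, so the class contains $O(1)$ solutions unless $a\neq0$ and $f(b/a)=g$ identically. In that case $b/a$ has no finite pole, so it is a polynomial, and $3\deg(b/a)=\deg g$ forces its degree to be one. Its graph is a line as in the statement, and it contains all solutions in the class except possibly the $O(1)$ with $a(s)=0$.
\end{proof}

\section{A modified counting function}\label{sec:points}

Call a point $P\in E_d(\Q)$ \emph{small} if it is nontorsion and $\exp\hat h_{E_d}(P)\leq d^{1/8+\alpha}$. Put
\[
\cN_\alpha^*(X)=\sum_{d\in\cS(X)}\#\{P\in E_d(\Q):P\text{ is small}\}.
\]
With $c_1$ as in Lemma~\ref{lem:w}, we also set
\[
\omega=\int_{F(x)>0}\frac{dx}{\sqrt{F(x)}},\qquad c_2=\frac{3\cdot4^r\omega c_1}{\pi^2}.
\]
The integral converges because $F$ is a cubic with simple roots.

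\begin{proposition}\label{prop:points}
For $\alpha\in(0,1/24)$ we have $\cN_\alpha^*(X)\sim2c_2\alpha^rX^{1/2}(\log X)^r$ as $X\to\infty$.
\end{proposition}

Since $\cN_\alpha^*(X)$ is nondecreasing in $\alpha$ and $\alpha^r$ is continuous, we may assume in the proof that $\alpha$ is rational.

\subsection{Framing $\cN_\alpha^*(X)$ between two counts of vectors}\label{sec:framing}

For $\bu=(u,v)\in\cU$, write $G(\bu)=dm^2$ with $d=d(\bu)$ square-free and $m=m(\bu)\geq1$. Then
\[
P_\bu=(u/v,\,m/v^2)\in E_d(\Q).
\]
Conversely, let $d\geq1$ be square-free, and let $(x,y)\in E_d(\Q)$ with $y>0$. Writing $x=u/v$ in lowest terms with $v>0$, we get $G(u,v)=d(yv^2)^2$, so $yv^2$ is an integer. The points $\pm P_\bu$ thus run exactly once through the rational points outside the $2$-torsion on all the twists.

The isomorphism $(x,y)\mapsto(x,y\sqrt d)$ from $E_d$ to $E$ preserves both $x$ and the canonical height. On $E(\bar\Q)$, the difference $\hat h_E(P)-\frac12h(x(P))$ is bounded \cite[VIII.9.3]{Sil}. Hence, uniformly in $d$,
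\[
\hat h_{E_d}(P_\bu)=\tfrac12\log|\bu|+O(1).
\]
In particular, $P_\bu$ is torsion for only finitely many $\bu$. If we put
\[
R_C(X)=\#\{\bu\in\cU:d(\bu)\leq X,\ |\bu|\leq Cd(\bu)^{1/4+2\alpha}\},
\]
there are therefore constants $C_1,C_2>0$ with
\begin{equation}\label{eq:frame}
2R_{C_1}(X)-O(1)\leq\cN_\alpha^*(X)\leq2R_{C_2}(X).
\end{equation}
Here $C_2$ is chosen so that $\bu$ is counted by $R_{C_2}(X)$ whenever $P_\bu$ is small and $d(\bu)\leq X$.

A vector counted by $R_C(X)$ satisfies $dm^2\leq C_0|\bu|^4\leq C_0C^4d^{1+8\alpha}$. It follows that $|\bu|\leq H$ and $m(\bu)\leq M$, where
\begin{equation}\label{eq:HM}
H=CX^{1/4+2\alpha},\qquad M=C_0^{1/2}C^2X^{4\alpha}.
\end{equation}

\subsection{Asymptotic behavior of $R_C(X)$}

Fix $C>0$, on which implied constants may now depend. For $m\leq M$, the region
\[
\cR_m=\{\bu\in\R^2:v>0,\ 0<G(\bu)\leq m^2X,\ |\bu|\leq C(G(\bu)/m^2)^{1/4+2\alpha}\}
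\]
satisfies the hypotheses of Lemma~\ref{lem:lattice}, because $\alpha$ is rational. Rescaling by $(m^2X)^{1/4}$ gives $\vol(\cR_m)=mX^{1/2}V(CX^{2\alpha}m^{-1/2})$, where
\[
V(\tau)=\vol\{\bu\in\R^2:v>0,\ 0<G(\bu)\leq1,\ |\bu|\leq\tau G(\bu)^{1/4+2\alpha}\}.
\]
The function $V$ is nondecreasing. Substituting $u=xv$, so that $G(\bu)=v^4F(x)$, we find
\begin{equation}\label{eq:V}
\lim_{\tau\to\infty}V(\tau)=\int_{F(x)>0}\int_0^{F(x)^{-1/4}}v\,dv\,dx=\frac\omega2.
\end{equation}

Detecting the condition that $G(\bu)/m^2$ is square-free with the M\"obius function, we have
\[
R_C(X)=\sum_{m\leq M}\sum_{\ell\geq1}\mu(\ell)\,\#\{\bu\in\cU\cap\cR_m:\ell^2m^2\mid G(\bu)\}.
\]
By the divisor bound, a given $\bu$ occurs for $O(H^\eps)$ pairs $(\ell,m)$. So the terms with $\ell m>H^{1/2}$ contribute $O(H^{3/2+\eps})$, by Lemma~\ref{lem:tail}. To each of the $O(H^{1/2+\eps})$ remaining terms we apply Lemma~\ref{lem:lattice}, with an error $O(H^{1+\eps})$. We then complete the sum over $\ell$ in the main term, at a cost of
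\[
\ll\sum_{m\leq M}mX^{1/2}\sum_{\ell>H^{1/2}/m}(\ell m)^{-2+\eps}\ll MX^{1/2}H^{-1/2+\eps}\ll H^{3/2+\eps}.
\]
The outcome is
\[
R_C(X)=\frac6{\pi^2}X^{1/2}\sum_{m\leq M}w(m)V(CX^{2\alpha}m^{-1/2})+O(X^{3/8+3\alpha+\eps}),
\]
and the error is $o(X^{1/2})$ since $\alpha<1/24$.

By \eqref{eq:V}, the factor involving $V$ is at most $\omega/2$, and it tends to $\omega/2$ uniformly for $m\leq M/\log X$. By Lemma~\ref{lem:w}, the sums of the nonnegative function $w$ up to $M$ and up to $M/\log X$ are both asymptotic to $c_1(4\alpha\log X)^r$. Hence
\[
R_C(X)\sim c_2\alpha^rX^{1/2}(\log X)^r.
\]
The right-hand side is independent of $C$, so \eqref{eq:frame} yields Proposition~\ref{prop:points}.\qed

\subsection{The additional logarithm}\label{sec:log}

This subsection locates the discrepancy with \eqref{eq:Petit} and is not needed for the proof. The leading constant in \cite[Section~3.3]{Pet} is a positive multiple of the volume $\Omega(\alpha)$ of the set of $(t,u,v)\in\R\times\R_{>0}^2$ such that $N=v\tilde F(t,u^2v)$ satisfies
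\[
0<N\leq1,\qquad\max\{|t|,u^2v\}\leq N^{1/4+2\alpha},\qquad u\leq C_0^{1/2}N^{4\alpha}.
\]
For fixed $u$, substitute $(t,u^2v)=u^{1/2}\mathbf x$. Then $N=G(\mathbf x)$ and $dt\,dv=u^{-1}d\mathbf x$. The second condition becomes $|\mathbf x|\leq u^{-1/2}G(\mathbf x)^{1/4+2\alpha}$, and it implies the third because $G(\mathbf x)\leq C_0|\mathbf x|^4$. By \eqref{eq:V}, we obtain
\[
\Omega(\alpha)=\int_0^\infty V(u^{-1/2})\,\frac{du}u=\infty.
\]
In the notation of \cite{Pet}, the variable $u$ is initially restricted to $u\gg yX^{-4\alpha}$, and the faulty step is the extension of this range down to $0$. Cutting off the last integral there produces a factor $\log(X^{4\alpha}/y)$, which accounts for the missing logarithm. Formula \eqref{eq:Petit} is also used in \cite{Pet2}; we do not examine the consequences for that article.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Say that $P_1,P_2\in E_d(\Q)$ are \emph{equivalent} if $P_2\in\pm P_1+E_d(\Q)[2]$. Let $\cQ(H,M)$ be the number of pairs $(\bu_1,\bu_2)\in\cU(H)^2$ such that $d(\bu_1)=d(\bu_2)$, both $m(\bu_1)$ and $m(\bu_2)$ are at most $M$, and the points $P_{\bu_1}$ and $P_{\bu_2}$ are inequivalent.

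\begin{proposition}\label{prop:pairs}
For $H\geq2$ and $1\leq M\leq H^{1/2}$ we have $\cQ(H,M)\ll H^{7/4+\eps}M^{1/2}$.
\end{proposition}

We first deduce the theorem. The order $T_2$ of $E_d(\Q)[2]$ does not depend on $d$. Equivalent points have the same canonical height, and the class of a nontorsion point has exactly $2T_2$ elements. Let $n_d$ be the number of classes of small points on $E_d$. Then $\cN_\alpha^*(X)=2T_2\sum_{d\in\cS(X)}n_d$, while $\cN_\alpha(A,B;X)$ counts the $d\in\cS(X)$ with $n_d\geq1$. Each of these classes contains a point $P_\bu$ with $\bu$ counted by $R_{C_2}(X)$. Taking $C=C_2$ in \eqref{eq:HM}, we have $1\leq M\leq H^{1/2}$ for large $X$, and so
\[
0\leq\frac{\cN_\alpha^*(X)}{2T_2}-\cN_\alpha(A,B;X)\leq\sum_{d\in\cS(X)}n_d(n_d-1)\leq\cQ(H,M)\ll X^{7/16+11\alpha/2+\eps}.
\]
This is $o(X^{1/2})$ when $\alpha<1/88$. Proposition~\ref{prop:points} now gives Theorem~\ref{thm:main}, with $c_{A,B}=c_2/T_2$. It remains to prove Proposition~\ref{prop:pairs}.

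\subsection{Estimating $\cQ(H,M)$}

Take a pair counted by $\cQ(H,M)$, and write $\bu_j=(u_j,v_j)$ and $G(\bu_j)=dm_j^2$ with $d$ square-free. By symmetry we may assume that $m_1\leq m_2$. We have
\begin{equation}\label{eq:surface}
m_2^2G(u_1,v_1)=m_1^2G(\bu_2).
\end{equation}
Write $v_1=ez^2$ with $e$ square-free. Since $v_1$ is coprime to $\tilde F(\bu_1)$, we have $e\mid d$ and $z\mid m_1$. Hence $G(\bu_2)$ is divisible by
\[
q=em_2^2\leq H^2,
\]
and $\bu_2$ lies in a lattice $\Lambda$ of level $q$. We fix $m_1$, $m_2$, $e$, $z$ and $\Lambda$. This fixes $v_1$, and we count the possibilities for $u_1$ and $\bu_2$.

Let $\bb$ be a shortest nonzero vector of $\Lambda$, and extend it to a basis $\bb,\bc$. Minkowski's theorem gives $|\bb|\leq q^{1/2}\leq H$. We have $\bu_2\in t\bc+\Z\bb$ for an integer $t$ with
\[
|t|=|\det(\bb,\bu_2)|/q\leq2H|\bb|/q.
\]
If $t=0$, then $\bu_2=\pm\bb$ because $\bu_2$ is primitive, and \eqref{eq:surface} leaves $O(1)$ pairs.

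There are at most $4H|\bb|/q$ nonzero values of $t$. For each one that occurs, choose $\ba\in t\bc+\Z\bb$ with $|\ba|\leq H$. Then $\bu_2=\ba+s\bb$ for an integer $s$ with $|s|\leq2H/|\bb|$, and $(u_1,s)$ lies on the curve
\begin{equation}\label{eq:slice}
m_2^2G(u,v_1)=m_1^2G(\ba+s\bb).
\end{equation}
The left-hand side is a cubic in $u$ whose coefficients are bounded by $C_0H^5$. The right-hand side has degree $3$ or $4$ in $s$, since $\ba$ and $\bb$ are linearly independent and $G$ has no repeated factor. So Lemma~\ref{lem:curve} applies. By Lemma~\ref{lem:lines} below, its exceptional lines produce only equivalent points, which are not counted. The number of possibilities for $u_1$ and $\bu_2$ is therefore
\[
\ll1+\frac{H|\bb|}q\Bigl(\frac H{|\bb|}\Bigr)^{1/2}H^\eps\ll\frac{H^{3/2+\eps}}{q^{3/4}}.
\]
Given $m_1$, $m_2$ and $e$, there are $O(H^\eps)$ choices for $z$ and $\Lambda$. We conclude that
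\[
\cQ(H,M)\ll H^{3/2+\eps}\sum_{e\leq H}e^{-3/4}\sum_{m_1\leq m_2\leq M}m_2^{-3/2}\ll H^{7/4+\eps}M^{1/2}.
\]

\subsection{Lines on the slices}

We keep the notation above. The following lemma finishes the proof of Proposition~\ref{prop:pairs}, and hence of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:lines}
Suppose that $(u_1,s)$ lies on a line $u=\kappa s+\beta$, with $\kappa\in\Q^\times$ and $\beta\in\Q$, on which \eqref{eq:slice} holds identically. Then $P_{\bu_1}$ and $P_{\bu_2}$ are equivalent.
\end{lemma}

\begin{proof}
Define $\gamma\in\GL_2(\Q)$ by $\gamma(\beta,v_1)=\ba$ and $\gamma(\kappa,0)=\bb$. Then $\gamma\bu_1=\bu_2$. The quartic forms $m_2^2G$ and $m_1^2G\circ\gamma$ agree on the line $v=v_1$, so they are equal by homogeneity.

The map $(u:v:m)\mapsto(u/v,m/v^2)$ identifies the curve $dm^2=G(u,v)$ in the weighted projective plane $\PP(1,1,2)$ with $E_d$. In this model $P_{\bu_j}=(\bu_j:m_j)$, and negation changes the sign of $m$. Thus
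\[
\sigma(\bu:m)=(\gamma\bu:m_2m/m_1)
\]
is an automorphism of the curve $E_d$, defined over $\Q$, which commutes with negation and sends $P_{\bu_1}$ to $P_{\bu_2}$. In particular $T=\sigma(O)$ satisfies $T=-T$, so $T\in E_d(\Q)[2]$.

The automorphism $P\mapsto\sigma(P)-T$ fixes $O$. It therefore has the form $(x,y)\mapsto(\xi^2x,\xi^3y)$ for a root of unity $\xi$ \cite[III.10]{Sil}. As it is defined over $\Q$, the number $\xi=\xi^3/\xi^2$ is rational. Hence $\xi=\pm1$, and $P_{\bu_2}=\pm P_{\bu_1}+T$.
\end{proof}

\end{document}
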